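# The Euler problem of two fixed centers is symplectically convex below the critical energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Kim proved that the regularized planar Euler problem is dynamically convex below the critical energy. We prove that it is symplectomorphic to a strictly convex domain, near both primaries, for all masses and all subcritical energies. The same holds for the spatial problem reduced at any angular momentum. We deduce dynamical convexity, with the optimal index bound, in every dimension. We also show that planar dynamical convexity survives small non-integrable perturbations on the whole subcritical energy range.

## 1. Introduction

### Setting

Place masses $m_1,m_2>0$ at $o_1=(1,0,\dots,0)$ and $o_2=-o_1$ in $\mathbb R^d$. Put
$$r_i=|q-o_i|,\qquad U=\frac{m_1}{r_1}+\frac{m_2}{r_2},\qquad H=\tfrac12|p|^2-U .$$
The only critical value of $H$ is $-h_*$, where $h_*=\frac12(\sqrt{m_1}+\sqrt{m_2})^2$. For $h>h_*$ the Hill region $\{U\ge h\}$ has two components. Let $\mathcal H$ be the one around $o_1$. We do not order the masses, so $o_1$ can be either primary.

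For $d=2$, let $D_0\subset\mathbb R^4$ be the Levi-Civita regularization of $\{H\le -h,\ q\in\mathcal H\}$. Its boundary is a 3-sphere, the universal cover of the regularized energy surface.

For $d=3$, reduction at angular momentum $\ell\neq0$ about the axis gives the Hamiltonian $H_\ell=H+\ell^2/(2q_2^2)$ over the half-plane $q_2>0$. Put $D_\ell=\{H_\ell\le-h,\ q\in\mathcal H\}\subset\mathbb R^4$.

We call a compact convex domain *strictly convex* if its boundary is smooth with positive definite second fundamental form. By Hofer–Wysocki–Zehnder [HWZ, Theorem 3.7], such a boundary in $\mathbb R^4$ is *dynamically convex*: every periodic orbit has Conley–Zehnder index $\mu\ge3$.

### Previous results

* Kim [K1] proved that $\partial D_0$ is dynamically convex for all $h>h_*$.
* Kim [K2] proved that $D_0$ is convex in elliptic coordinates if $m_1\le m_2$, and that this statement fails for the heavier primary.
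* Pinzari [P] proved the Dullin–Montgomery conjecture that the rotation number is monotone. Consequently $D_0$ is a concave toric domain; see Tang [T], who follows Frauenfelder's treatment of the Stark problem [F]. Tang also proves dynamical convexity of the integrable planar Lagrange problem in a range of parameters.

These results do not decide whether the heavier component has a convex embedding. Dynamically convex domains need not be symplectomorphic to convex ones [CE1], even when they are toric [DGZ] or concave toric [CE2].

### New results

**Theorem A.** *Let $m_1,m_2>0$, $h>h_*$ and $\ell\in\mathbb R$. Unless $D_\ell$ is empty or a point, a neighborhood of $D_\ell$ embeds symplectically in $\mathbb R^4$ so that the image of $D_\ell$ is strictly convex. For $\ell=0$ the embedding commutes with the deck transformation $-\mathrm{id}$.*

Let $\Sigma^d\subset T^*S^d$ be the Moser regularization of the energy surface over $\mathcal H$. It is diffeomorphic to the unit cotangent bundle. For $d\ge3$, dynamical convexity on this manifold means $\mu\ge d-1$, the index of a great circle on the round sphere (see [AM]).

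**Theorem B.** *For all $d\ge2$, all masses and all $h>h_*$, every periodic orbit on $\Sigma^d$ has $\mu\ge d-1$. Equality is attained.*

**Theorem C.** *Let $d=2$. Fix the masses and a closed disc $N$ whose interior contains $\{U\ge h_*\}$. There is $\varepsilon>0$ with the following property. If $V:N\to\mathbb R^2$ and $W:N\to\mathbb R$ are smooth with $C^2$-norms less than $\varepsilon$, then*
$$\widetilde H=\tfrac12|p-V(q)|^2-U(q)-W(q)$$
*has exactly one critical value $-\tilde h_*$ over $N$. For every $h>\tilde h_*$, both Levi-Civita regularized components of $\{\widetilde H=-h\}$ are star-shaped and dynamically convex.*

Theorem C covers a slowly rotating frame. It also covers any number of further centers of small total mass outside a fixed neighborhood of $N$. The constant $\varepsilon$ is not explicit, but it is independent of the energy.

To my knowledge, Theorem A was known only for $\ell=0$ and $m_1\le m_2$ (apart from the near-Kepler regime), Theorem B was known only for $d=2$, and Theorem C is new.

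Frauenfelder, van Koert and Zhao [FKZ] obtained convexity for the rotating Kepler problem by changing the symplectic coordinates. Here we put just one of the two separated degrees of freedom into action-angle form. Convexity then reduces to the concavity of an area function (Proposition 3).

## 2. Separation of variables

Rescaling the momenta and the masses, we assume $h=\frac12$. Then $h>h_*$ means $\sqrt{m_1}+\sqrt{m_2}<1$. Put
$$b=m_1+m_2,\qquad c=m_2-m_1,\qquad \delta=(1-b)^2-4m_1m_2 .$$
We have $|c|<b<1$ and $\delta>0$. The critical energy corresponds to $\delta=0$.

Use elliptic coordinates $q_1+iq_2=\cosh(\lambda+i\nu)$ and their conjugate momenta. For $\ell\ne0$ take $\lambda>0$ and $0<\nu<\pi$. For $\ell=0$ take $\lambda\in\mathbb R$ and $|\nu|<\pi$. In the latter case
$$q-o_1=\big(\sqrt2\sinh\tfrac{\lambda+i\nu}2\big)^2,$$
so these coordinates differ from those of Levi-Civita by the cotangent lift of an odd diffeomorphism.

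Since $r_{1}=\cosh\lambda-\cos\nu$ and $r_2=\cosh\lambda+\cos\nu$, we get
$$K:=r_1r_2(2H_\ell+1)=A-B,$$
where
$$A=p_\lambda^2+\frac{\ell^2}{\sinh^2\lambda}+(\cosh\lambda-b)^2-4m_1m_2,\qquad
B=(\cos\nu-c)^2-p_\nu^2-\frac{\ell^2}{\sin^2\nu}.$$
Terms containing $\ell$ are omitted when $\ell=0$.

Let $Z$ be the $(\lambda,p_\lambda)$-plane if $\ell=0$, and the half-plane $\lambda>0$ otherwise. Let
$$Y=\{(\nu,p_\nu):B>0,\ \cos\nu>c\}.$$
Because $A\ge\delta>0$, the curve $\cos\nu=c$ separates the two Hill components. Therefore
$$D_\ell=\{\sqrt A\le\sqrt B\}\subset Z\times Y. \tag{1}$$
We may assume that $Y$ is nonempty.

**Lemma 1.** *The Hessian of $\sqrt A$ is positive definite on $Z$.*

*Proof.* We have $\sqrt A=|f|$, where
$$f=\Big(\sqrt\delta,\ \ p_\lambda,\ \ 2\sqrt{1-b}\,\sinh\tfrac\lambda2,\ \ \cosh\lambda-1,\ \ \frac{\ell}{\sinh\lambda}\Big).$$
Every component satisfies $f_j\operatorname{Hess}f_j\ge0$. For a tangent vector $v$,
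$$|f|\operatorname{Hess}|f|(v,v)=\Big(|df(v)|^2-\frac{(f\cdot df(v))^2}{|f|^2}\Big)+\sum_jf_j\operatorname{Hess}f_j(v,v)\ \ge0 .$$
Equality forces $df(v)$ to be a multiple of $f$. The first component then gives $df(v)=0$, and the second and third give $v=0$. ∎

**Lemma 2.** *$B$ has exactly one critical point in $Y$, a nondegenerate maximum.*

*Proof.* This is clear for $\ell=0$. Let $\ell\ne0$ and $x=\cos\nu\in(c,1)$. Write $B=\beta(x)-p_\nu^2$. For $\sigma\geq 0$,
$$(1-x^2)(\beta-\sigma^2)=G_\sigma-\ell^2,\qquad G_\sigma=(1-x)(1+x)(x-c-\sigma)(x-c+\sigma).$$
On $(c+\sigma,1)$ we have $(\log G_\sigma)''<0$. Taking $\sigma=0$ shows that $\{\beta>0\}$ is an interval, and $\beta$ vanishes at its ends.

At a critical point of $\beta$ with value $\sigma^2>0$ we have $G_\sigma=\ell^2>0$ and $G_\sigma'=0$. Hence $G_\sigma''<0$ and $\beta''<0$ there. So all critical points in the interval are nondegenerate maxima, and there is exactly one. ∎

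## 3. The area inequality

Write $\sigma_0^2=\max_YB$. For $0<\sigma<\sigma_0$ the set $\{B\ge\sigma^2\}\cap Y$ is a compact disc. Let $S(\sigma)$ be its area.

**Proposition 3.** *$S'<0$ and $S''<0$ on $(0,\sigma_0)$.*

*Proof.* Consider the monic quartic
$$Q(x)=\ell^2+(1-x^2)\big(\sigma^2-(x-c)^2\big).$$
On the disc, $x=\cos\nu$ ranges over an interval $[x_1,x_2]$ between two simple roots of $Q$, with $c+\sigma\le x_1<x_2\le1$. Put $\kappa=2$ if $\ell=0$ and $\kappa=1$ otherwise. Then
$$S=2\kappa\int_{x_1}^{x_2}\frac{\sqrt{-Q}}{1-x^2}\,dx,\qquad S'=-\kappa\sigma J,\qquad J:=2\int_{x_1}^{x_2}\frac{dx}{\sqrt{-Q}}>0 .$$
We must prove that $(\sigma J)'>0$.

**Step 1: moving the contour.** On the line $x=c+iy$,
$$1-x^2=1-c^2+y^2-2icy,\qquad Q=\ell^2+(\sigma^2+y^2)(1-x^2). \tag{2}$$
Thus $\operatorname{Re}Q>0$ on this line, and $Q\sim y^4$ at both ends. The total change of $\arg Q$ along the line is zero, so $Q$ has two roots on each side of it. Hence
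$$Q=RP,\qquad R=(x-x_1)(x-x_2),$$
where $P$ is a real monic quadratic with both roots in $\operatorname{Re}x<c$.

Choose $\sqrt P$ on $\operatorname{Re}x\ge c$ and $\sqrt R$ on $\mathbb C\setminus[x_1,x_2]$, both positive at $x=c$. On the line, their product is the principal square root of $Q$.

Let $\psi$ be holomorphic near $\{\operatorname{Re}x\ge c\}$, with $\psi=O(1/|x|)$. Closing the line to the right and shrinking the contour onto the cut gives
$$\int_{\mathbb R}\frac{\psi}{\sqrt R}(c+iy)\,dy=2\int_{x_1}^{x_2}\frac{\psi}{\sqrt{-R}}\,dx. \tag{3}$$
With $\psi=P^{-1/2}$ this says $J=\int_{\mathbb R}Q^{-1/2}dy$. Differentiating under the integral and using (2), we obtain
$$(\sigma J)'=\int_{\mathbb R}\frac{y^2(1-x^2)}{Q^{3/2}}\,dy+\ell^2\int_{\mathbb R}\frac{dy}{Q^{3/2}} . \tag{4}$$
Both integrals converge absolutely, and they are real by the symmetry $y\mapsto-y$. We show that both are positive.

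**Step 2: the first integral.** Let $\vartheta=\arg(1-x^2)\in(-\frac\pi2,\frac\pi2)$. By (2), $\arg Q=t\vartheta$ for some $t\in[0,1]$. For $y\neq0$ the integrand therefore has argument $(1-\frac32t)\vartheta\in(-\frac\pi2,\frac\pi2)$. So its real part is positive. This already completes the proof for $\ell=0$.

**Step 3: the second integral.** Put $\varphi=P^{-3/2}$ and $a=(x_2-x_1)/2$. Then $(\sqrt R)''=-a^2R^{-3/2}$. Integrate by parts twice, and apply (3) with $\psi=R\varphi''$:
$$\int_{\mathbb R}\frac{dy}{Q^{3/2}}=-\frac1{a^2}\int_{\mathbb R}\sqrt R\,\varphi''\,dy=\frac2{a^2}\int_{x_1}^{x_2}\sqrt{-R}\,\varphi''\,dx .$$
Write $P=(x-u)^2+v$ with $u<c$ and $v\in\mathbb R$. Then
$$\varphi''=3P^{-7/2}\big(4(x-u)^2-v\big).$$
It suffices to prove $v<4(x_1-u)^2$, so assume $v>0$.

The polynomial $Q$ takes the value $\ell^2$ at $-1$ and at $c+\sigma$. By Rolle's theorem, $Q'(x_0)=0$ for some $x_0<x_1$. Since $v>0$, we have $Q(x_0)>0$. The equation $Q'/Q=0$ at $x_0$ reads
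$$\frac{2(x_0-u)}{(x_0-u)^2+v}=\frac1{x_1-x_0}+\frac1{x_2-x_0}>\frac1{x_1-x_0}.$$
Hence
$$v<2(x_0-u)(x_1-x_0)\le\tfrac12(x_1-u)^2 .$$
So the second integral in (4) is positive as well. ∎

## 4. Proof of Theorem A

By Lemma 2 there is a symplectomorphism $w$ from $Y$ onto an open round disc $\Delta\subset\mathbb R^2$ that maps the level curves of $B$ to circles centered at $0$. Near the maximum, this is the isochore Morse lemma [CV]: near a nondegenerate extremum on a symplectic surface, a function is a smooth function of $|w|^2$ in suitable Darboux coordinates. The local chart extends to $Y$ by action-angle coordinates, with the angle measured from a transversal curve that continues a ray of the chart.

In these coordinates $\sqrt B=g(\pi|w|^2)$, where $g=S^{-1}$. The function $g$ is smooth at $0$, and $g'(0)<0$ by nondegeneracy. By Proposition 3, $g$ is the inverse of a decreasing concave function, so $g'<0$ and $g''\le0$ everywhere. For $v\ne0$ we get
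$$\operatorname{Hess}_w\sqrt B\,(v,v)=2\pi g'\,|v|^2+4\pi^2g''\,(w\cdot v)^2<0 .$$
Together with Lemma 1, this shows that
$$F(\lambda,p_\lambda,w)=\sqrt{A(\lambda,p_\lambda)}-g(\pi|w|^2) \tag{5}$$
has positive definite Hessian on the convex open set $Z\times\Delta$.

By (1), the symplectomorphism $\mathrm{id}\times w$ maps $D_\ell$ onto $\{F\le0\}$. This set is compact, because $A$ is proper on $Z$, $A\ge\delta$, and $\sqrt B\to0$ at $\partial\Delta$. If it has more than one point, then $\min F<0$. In that case $0$ is a regular value and $\{F\le0\}$ is strictly convex.

Finally let $\ell=0$. The symplectic involution $-\mathrm{id}$ of $Y$ preserves $B$, so it commutes with the flow of $B$. On each level circle it is therefore a rotation of order two, that is, the half-turn. Hence $w$ is odd. ∎

**Remark.** Proposition 3 does not involve $\delta$, and $\sqrt A$ is still convex when $\delta=0$. So at the critical energy the open lobe $\{A<B,\ \cos\nu>c\}$ is also symplectomorphic to a convex set.

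## 5. Proof of Theorem B

### Index conventions

For a path in $Sp(2n)$ starting at the identity, $\mu$ denotes the lower semicontinuous extension of the Conley–Zehnder index, as in [HWZ]. We use the following standard facts (see [L]).

* **(I1)** The index is additive under direct sums and invariant under conjugation. The constant path has index $-n$. Paths close enough to $\Phi$ have index between $\mu(\Phi)$ and $\mu(\Phi)+2n$.
* **(I2)** The index is monotone in the generating quadratic Hamiltonian. It is at least $n$ if this Hamiltonian is positive definite.
* **(I3)** For a path in $Sp(2)$ with rotation number $\rho$, measured in full turns, and $k\in\mathbb Z$, we have $\mu\ge2k+1$ if and only if $\rho>k$. The $j$-th iterate has index $2j\rho+O(1)$.

For a periodic orbit in $\mathbb R^{2d}$ or $T^*S^d$, let $X$ be the Hamiltonian vector field. Choose a symplectic frame along the orbit that has first vector $X$ and extends over a spanning disc. The index of the orbit is that of the induced linearized flow on $X^\omega/X$. It is well defined since $c_1=0$. It is the usual index when the orbit is contractible in its energy surface.

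**Lemma 4.** *Suppose that a path $\Phi$ in $Sp(2n)$ fixes a vector $v\neq0$ at all times. Let $\bar\Phi$ be the induced path on $v^\omega/v$. Then*
$$\mu(\bar\Phi)-1\le\mu(\Phi)\le\mu(\bar\Phi)-1+2n .$$

*Proof.* Complete $v$ to a symplectic basis $v,v^*,\dots$. Let $C_\epsilon$ multiply $v$ by $\epsilon$ and $v^*$ by $1/\epsilon$, and fix the other basis vectors. Since $\Phi$ preserves $v$ and $\omega(v,\cdot)$, the path $C_\epsilon\Phi C_\epsilon^{-1}$ converges to $\mathrm{id}_{\mathbb R^2}\oplus\bar\Phi$ as $\epsilon\to0$. Apply (I1). ∎

### The proof

Let $\gamma$ be a periodic orbit on $\Sigma^d$. The angular momentum $q^\perp\wedge p^\perp$ about the axis is conserved. After a rotation about the axis, $\gamma$ lies in $\Sigma^k$, where $k=2$ if this momentum vanishes and $k=3$ otherwise. We show that $\gamma$ has index at least $k-1$ in $\Sigma^k$, and that each of the other $d-k$ directions adds at least $1$.

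**The case $k=2$.** The double cover of $\gamma$ lifts to $\partial D_0$, where it has index at least $3$ by Theorem A and [HWZ]. By (I3), $\gamma$ has rotation number greater than $\frac12$. So its index in $\Sigma^2$ is at least $1$.

**The case $k=3$.** Here $\ell\ne0$, so $\gamma$ avoids the axis and has no collisions. We can compute in the frame of cylindrical coordinates. Indeed, it differs from the Cartesian frame by a loop preserving the vertical Lagrangian subspace, and such a loop has Maslov index zero. Let $\bar\gamma$ be the reduced solution of $H_\ell$.

If $\bar\gamma$ is nonconstant, then $\mu(\bar\gamma)\ge3$ by Theorem A and [HWZ]. The transverse linearized flow of $\gamma$ fixes the generator of rotations about the axis. The induced path is the transverse linearized flow of $\bar\gamma$. Lemma 4 gives index at least $2$.

If $\bar\gamma$ is constant, the transverse linearized flow of $\gamma$ is the linearization of the flow of $H_\ell$ at this equilibrium. Now $H_\ell+\frac12$ is a positive function times the function $F$ in (5), and $F=0$, $dF=0$ at the equilibrium. So the Hessian of $H_\ell$ is positive definite there. By (I2) the index is at least $2$.

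**The other directions.** Write $T^*S^d=\{(x,y):|x|=1,\ x\cdot y=0\}$, with $x=(x_0,\bar x)$ and $y=(y_0,\bar y)$. Moser's map and the regularized Hamiltonian are
$$p=\frac{\bar x}{1-x_0},\qquad q-o_1=-(1-x_0)\bar y-y_0\bar x,$$
$$M=r_1\big(H+\tfrac12\big)=|y|\Big(1-\frac{m_2(1-x_0)}{r_2}\Big)-m_1 .$$
By the reflection symmetries, each $(x_j,y_j)$-plane with $j>k$ splits off from the linearized flow. Its coordinate frame extends over $T^*S^k$. Along $\gamma$,
$$\frac{\partial^2M}{\partial y_j^2}=\frac{m_1}{|y|^2}+\frac{m_2|y|(1-x_0)^3}{r_2^3}>0 .$$
So a nonzero linearized solution $(\delta x_j,\delta y_j)$ always crosses the line $\delta x_j=0$ in the positive direction.

We claim that the zeros of $\delta q_j=-(1-x_0)\delta y_j-y_0\,\delta x_j$ recur with bounded gaps. If $\gamma$ has collisions, then $\delta q_j$ vanishes at each of them, since $x_0=1$ and $y_0=0$ there. Otherwise the claim follows by Sturm comparison from the equation, in physical time,
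$$\delta\ddot q_j=-\big(m_1r_1^{-3}+m_2r_2^{-3}\big)\,\delta q_j .$$
By Rolle's theorem, the zeros of $\delta\dot q_j=\delta p_j=\delta x_j/(1-x_0)$ also recur with bounded gaps. Thus the rotation number in the $(x_j,y_j)$-plane is positive. By (I3), this plane contributes at least $1$.

Adding the contributions gives $\mu(\gamma)\ge(k-1)+(d-k)=d-1$.

**Equality.** Consider the exterior collision orbit, which lies on the ray $q_1\ge1$ of the axis. In the planar problem its double cover is nondegenerate of index $3$ [K1, Theorem 1.2]. So the simple orbit has rotation number in $(\frac12,1)$ and index $1$. In $\Sigma^d$ its $d-1$ transverse planes are equivalent under $O(d-1)$. Its index is therefore $d-1$. ∎

## 6. Proof of Theorem C

We use a compactness argument at the critical level. The scheme is similar to that of Liu and Salomão [LS] for the restricted three-body problem with nearly equal masses.

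Write $\widetilde U=U+W$. The only critical point $L$ of $U$ is a nondegenerate saddle. For small $\varepsilon$, the function $\widetilde U$ therefore has exactly one critical point $\widetilde L$ in $N$. It is close to $L$, and $\widetilde U<\tilde h_*:=\widetilde U(\widetilde L)$ on $\partial N$. By Morse theory, $\{\widetilde U\ge h\}$ consists of two discs for every $h>\tilde h_*$. It suffices to treat the disc around $o_1$.

In Levi-Civita coordinates $q=o_1+z^2$, $p=\eta/(2\bar z)$, the regularized Hamiltonian is
$$\tfrac18|\eta-2\bar zV|^2+|z|^2\big(h-m_2/r_2-W\big)-m_1. \tag{6}$$

**Step 1: star-shapedness.** Let $r=r_1$. The radial vector field of $\mathbb R^4$ corresponds to $2r\partial_r$ at fixed $p$. It is transverse to the energy surface at $z=0$. Elsewhere it is transverse provided that
$$-\partial_r\widetilde U>|\partial_rV|\sqrt{2(\widetilde U-h)} \tag{7}$$
on the Hill disc.

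Put $l=|L-o_1|$. Since $h_*=m_1/l+m_2/(2-l)$, the set $\{U\ge h_*\}$ lies in the union of $\{r_1<l\}$, $\{r_2<2-l\}$ and $\{L\}$. For $r<l$,
$$-\partial_rU\ge m_1r^{-2}-m_2(2-r)^{-2}>0 . \tag{8}$$

Near $L$, write $q-\widetilde L=(s,t)$. For a constant $k>0$,
$$\widetilde U-\tilde h_*=k\big(s^2-\tfrac12t^2\big)+o(s^2+t^2),\qquad -\partial_r\widetilde U=2ks+o(|s|+|t|),$$
where the errors are uniformly small as $\varepsilon$ and the neighborhood shrink. Thus $\widetilde U>\tilde h_*$ forces $|t|<2|s|$ in this neighborhood. Outside it, $\{\widetilde U\ge\tilde h_*\}$ is close to $\{U\ge h_*\}$. It follows that the Hill disc around $o_1$ lies in the half-plane $s>0$.

Near $L$, the left side of (7) is therefore at least $ks$, while the right side is $O(\varepsilon s)$. Away from $L$, inequality (7) follows from (8) by compactness for small $\varepsilon$; near $o_1$ its two sides are of order $r^{-2}$ and $O(r^{-1/2})$. So the energy surface is star-shaped.

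Now suppose that no $\varepsilon$ gives dynamical convexity. Then there are perturbations $(V_n,W_n)\to0$ in $C^2$, with Hamiltonians $H_n$, and periodic orbits $\gamma_n$ of subcritical energies $-h_n$, such that $\mu(\gamma_n)\le2$.

**Step 2: the energies are bounded.** Suppose that $h_n\to\infty$ along a subsequence. After the substitution $z=\zeta/\sqrt{h_n}$, the functions (6) converge in $C^2_{\rm loc}$ to $\frac18|\eta|^2+|\zeta|^2-m_1$. The energy surfaces are then eventually strictly convex, contradicting [HWZ].

So we may assume $h_n\to h\ge h_*$, and we normalize $h=\frac12$. In elliptic coordinates, $K_n=2r_1r_2(H_n+h_n)$ converges in $C^2$ to $K=A-B$ (with $\ell=0$) on a compact set containing all the $\gamma_n$.

**Step 3: the periods are bounded.** Let $\tau_n$ be the period of $\gamma_n$ as an orbit of $K_n$. We have
$$A_{\lambda\lambda}=2\sinh^2\lambda+2\cosh\lambda\,(\cosh\lambda-b)\ge2(1-b)>0 .$$
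Hence there are $\alpha,C>0$ such that, for large $n$ and in the coordinates $(\lambda,p_\lambda,\nu,p_\nu)$,
$$\operatorname{Hess}K_n\ge\operatorname{diag}(\alpha,\alpha,-C,1).$$
The second block is hyperbolic and has index $0$. By (I2), the full linearized flow along $\gamma_n$ has index at least $2\lceil\alpha\tau_n/2\pi\rceil-1$. By Lemma 4 this index is at most $\mu(\gamma_n)+3\le5$.

So the $\tau_n$ are bounded. A subsequence of the $\gamma_n$ converges to a closed solution $\gamma$ on $K=0$, possibly constant.

**Step 4: the limit is constant.** Suppose not. Then $\mu(\gamma)\le2$ by lower semicontinuity. Along $\gamma$ the value $A=B\ge0$ is constant. It is positive, because $\{A=B=0\}$ contains only equilibria and separatrices.

Each of the two separated factors of $\gamma$ therefore either oscillates in a potential well or rests at its nondegenerate minimum. Let $\theta_1,\theta_2$ be the rotation numbers of the two linearized flows. Both are positive. For a moving factor, $\theta_i$ is the number of oscillations, so it is at least $1$. Hence $\theta_1+\theta_2>1$.

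By Lemma 4 and (I3), applied to all iterates, the transverse rotation number of $\gamma$ equals $\theta_1+\theta_2$. Thus $\mu(\gamma)\ge3$, a contradiction.

**Step 5: the limit is not constant.** If it were, then $h=h_*$, and in the original coordinates $\gamma_n$ would converge uniformly to the saddle-center $(L,0)$. Choose linear symplectic coordinates $(u,v,\zeta)\in\mathbb R\times\mathbb R\times\mathbb R^2$ in which the quadratic part of $H$ at this point is
$$k_1uv+k_2|\zeta|^2,\qquad k_1,k_2>0 .$$
Translate them so that the origin is the equilibrium $e_n$ of $H_n$. Put $\varrho_n=\max|\gamma_n|$, so that $0<\varrho_n\to0$. Along $\gamma_n$,
$$\dot u=k_1u+o(\varrho_n),\qquad \dot v=-k_1v+o(\varrho_n).$$
Evaluating at the maxima of $|u|$ and $|v|$ shows that both maxima are $o(\varrho_n)$. At a point where $|\gamma_n|=\varrho_n$ we obtain
$$H_n(\gamma_n)-H_n(e_n)=(k_2+o(1))\,\varrho_n^2>0 .$$
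This contradicts the assumption that $\gamma_n$ has subcritical energy. ∎

## References

[AM] M. Abreu, L. Macarini, *Dynamical convexity and elliptic periodic orbits for Reeb flows*, Math. Ann. 369 (2017).

[CE1] J. Chaidez, O. Edtmair, *3d convex contact forms and the Ruelle invariant*, arXiv:2012.12869.

[CE2] J. Chaidez, O. Edtmair, *The Ruelle invariant and convexity in higher dimensions*, arXiv:2205.00935.

[CV] Y. Colin de Verdière, J. Vey, *Le lemme de Morse isochore*, Topology 18 (1979).

[DGZ] J. Dardennes, J. Gutt, J. Zhang, *Symplectic non-convexity of toric domains*, arXiv:2203.05448.

[F] U. Frauenfelder, *The Stark problem as a concave toric domain*, Geom. Dedicata 217 (2023), article 10.

[FKZ] U. Frauenfelder, O. van Koert, L. Zhao, *A convex embedding for the rotating Kepler problem*, arXiv:1605.06981.

[HWZ] H. Hofer, K. Wysocki, E. Zehnder, *The dynamics on three-dimensional strictly convex energy surfaces*, Ann. of Math. 148 (1998).

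[K1] S. Kim, *Dynamical convexity of the Euler problem of two fixed centers*, arXiv:1601.02045.

[K2] S. Kim, *On a convex embedding of the Euler problem of two fixed centers*, Regul. Chaotic Dyn. 23 (2018), 304–324; arXiv:1701.07258.

[L] Y. Long, *Index Theory for Symplectic Paths with Applications*, Birkhäuser, 2002.

[LS] L. Liu, P. A. S. Salomão, *Finite energy foliations and global dynamics in the restricted three-body problem*, arXiv:2506.17867.

[P] G. Pinzari, *Proof of a conjecture by H. Dullin and R. Montgomery*, arXiv:2209.07097.

[T] X. Tang, *The Lagrange problem from the viewpoint of toric geometry*, arXiv:2412.11089.
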